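\documentclass{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\del}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Lifetime sums via vertex deletion]{A short proof of the asymptotics of lifetime sums for random simplicial complex processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80, 60D05; Secondary 55U10, 05E45, 60C05}
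\keywords{Lifetime sum, Betti number, multi-parameter random simplicial complex, random clique complex, Linial--Meshulam complex, vertex deletion}

\begin{abstract}
Hino and Kanazawa found the growth order of lifetime sums for multi-parameter random complex processes, and proved a higher-dimensional form of Frieze's $\zeta(3)$-limit theorem. We give a short proof of these results. The original argument combines a quantitative form of Garland's method with spectral estimates for random graphs. We replace both by an induction on the number of vertices, in which the only probabilistic step is to take the mean of a quadratic form. The resulting bound on expected Betti numbers decays exponentially in the mean degree, whereas the earlier one gave decay of every polynomial order.
\end{abstract}

\maketitle

\section{Introduction}
Give the edges of the complete graph on $n$ vertices independent weights, uniform on $[0,1]$. The edges of weight at most $t$ form an Erd\H{o}s--R\'enyi graph $K_n(t)$, and the weight of the minimum spanning tree is
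\[
W_n=\int_0^1\beta_0(K_n(t))\,dt,
\]
where $\beta_k$ denotes the $k$-th reduced Betti number over the reals. Frieze identified the limit of this quantity.

\begin{theorem}[\cite{F}]
As $n\to\infty$, $\E[W_n]\to\zeta(3)$, and $W_n\to\zeta(3)$ in probability.
\end{theorem}

The graph process has two standard analogues in higher dimensions. The $d$-Linial--Meshulam complex process $\cK_n^{(d)}$ starts from the complete $(d-1)$-skeleton and receives its $d$-simplices at independent uniform times (cf.~\cite{LM,MW}). The random clique complex process $\cC_n$ consists at time $t$ of the cliques of $K_n(t)$ (cf.~\cite{K1}). For a filtration $\cX=\{X(t)\}$, Hiraoka and Shirai~\cite{HS} identified $\int\beta_k(X(t))\,dt$ with the sum $L_k(\cX)$ of the lifetimes in the $k$-th persistent homology. They proved that $\E[L_{d-1}(\cK_n^{(d)})]$ has order $n^{d-1}$, predicted the limiting constant $I_{d-1}$ (see \eqref{eq:I}), and asked for the order of $\E[L_k(\cC_n)]$. Hino and Kanazawa settled both problems.

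\begin{theorem}[{\cite[Theorem~1.4]{HK}}]\label{thm:LM}
For all $d\ge1$ and $r\in[1,\infty)$,
\[
\lim_{n\to\infty}\E\biggl[\biggl|\frac{L_{d-1}(\cK_n^{(d)})}{n^{d-1}}-I_{d-1}\biggr|^r\biggr]=0.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{HK}}]\label{thm:clique}
For every $k\ge0$, $\E[L_k(\cC_n)]\asymp n^{k/2+1-1/(k+1)}$.
\end{theorem}

These are special cases of Theorems~4.3, 4.4, and 4.11 of \cite{HK}, whose main difficulty lies in one estimate. Let $X$ be a multi-parameter random complex on $n$ vertices, let $q_k$ be the probability that it contains a given $k$-simplex, and put $r_k=q_{k+1}/q_k$. Theorem~3.6 of \cite{HK} asserts that
\begin{equation}\label{eq:HK}
\E[\beta_k(X)]\le C_{k,l}\,n^{k+1}q_k\,(nr_k)^{-l}\qquad\text{for every }l\in\N.
\end{equation}
Its proof first extends the vanishing theorem of \cite{G,BS} to a bound on $\beta_k$ by the number of small eigenvalues of the links. It then estimates this number by the spectral gap theorem of Hoffman, Kahle, and Paquette~\cite{HKP2} in one range of parameters, and by counting closed walks of length $2l$ in another. Lew~\cite{L} has since reproved and generalized the first step by eigenvalue interlacing; that work is deterministic and does not treat the second step. Finer limit theorems, which we do not use, can be found in \cite{Ka,HK2}.

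In this paper we prove directly that
\begin{equation}\label{eq:new}
\E[\beta_k(X)]\le 4n^{k+1}q_k\exp\Bigl(-\frac{nr_k}{2k+4}\Bigr),
\end{equation}
which implies \eqref{eq:HK}. The idea is to bound $\beta_k$ by the sum $\theta_k$ of the positive eigenvalues of a quadratic form on cocycles, each term of which involves exactly $k+2$ vertices. Double counting and Bessel's inequality then show that $\E[\theta_k(X)]/\binom n{k+2}$ is multiplied by at most $1-r_k/(k+2)$ whenever a vertex is added. No spectra of links, higher moments, or concentration inequalities are needed, and one argument covers all parameters. From this we recover Theorems~\ref{thm:LM} and~\ref{thm:clique} together with their general forms (Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:LM2}). The moment of order $1+\delta$ assumed in \cite[Theorem~4.3]{HK} is relaxed to a first moment.

Several ingredients have precedents. Writing a quadratic form as a sum of local ones is the principle of Garland's method \cite{G,L}; our pieces are vertex-deleted subcomplexes instead of links. Reducing homology step by step is the approach of \cite{HKP1,HS} to the Linial--Meshulam complex, where simplices are added one at a time and the Betti number is monotone. Our contraction step resembles the analysis of the randomized Kaczmarz method~\cite{SV}. The lower bounds, and the passage from a tail estimate to Theorem~\ref{thm:LM}, follow \cite{HK} and are written out in full. Apart from the interval decomposition that defines lifetimes, we quote one theorem: the law of large numbers of Linial and Peled~\cite{LP}, from which $I_{d-1}$ is defined. It is used only for Theorem~\ref{thm:LM} and its extension, exactly as in \cite{HK}.

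Section~2 introduces $\theta_k$ and proves a deterministic vertex-deletion inequality. Section~3 takes expectations and obtains \eqref{eq:new}. Section~4 integrates over time and proves the theorems on lifetime sums.

\begin{notation}
The integer $k\ge0$ is fixed throughout. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$; the limit is $n\to\infty$ unless another is indicated. The cardinality of a set $S$ is $\#S$, and $a\wedge b=\min\{a,b\}$.
\end{notation}

\section{Upper bounds of Betti numbers by vertex deletion}
\subsection{Preliminaries and statement of results}
Let $V$ be a set of $n$ elements. A simplicial complex $X$ on $V$ is a family of nonempty subsets of $V$ closed under taking nonempty subsets. We do not require every element of $V$ to be a vertex of $X$. Let $f_j(X)$ be the number of its $j$-simplices, with $f_{-1}(X)=1$.

Let $C_j(X)$ be the space of real $j$-chains, with the inner product $(\cdot,\cdot)$ for which the $j$-simplices, each with a fixed orientation, are orthonormal. The space $C_{-1}(X)$ is spanned by the empty simplex. The boundary map is
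\[
\del\langle v_0,\dots,v_j\rangle=\sum_{i=0}^j(-1)^i\langle v_0,\dots,v_{i-1},v_{i+1},\dots,v_j\rangle .
\]
We identify cochains with chains, so that the space $Z^k(X)$ of $k$-cocycles is the orthogonal complement of $\del C_{k+1}(X)$ in $C_k(X)$. Since $\del C_{k+1}(X)\subset\ker\del$,
\begin{equation}\label{eq:hodge}
\beta_k(X)=\dim\bigl(Z^k(X)\cap\ker\del\bigr).
\end{equation}

Call two $k$-simplices $\sigma,\tau$ \emph{adjacent}, and write $\sigma\sim\tau$, if $\#(\sigma\cup\tau)=k+2$. We have $\|\del\sigma\|^2=k+1$, and $(\del\sigma,\del\tau)=0$ if $\sigma$ and $\tau$ are distinct and not adjacent. Hence, for a $k$-chain $z=\sum_\sigma z_\sigma\sigma$,
\begin{equation}\label{eq:form}
\cA(z):=\|z\|^2-\frac{\|\del z\|^2}{k+1}
=-\frac1{k+1}\sum_{\sigma\sim\tau}(\del\sigma,\del\tau)\,z_\sigma z_\tau ,
\end{equation}
where the sum is over ordered pairs.

\begin{definition}
Let $\theta_k(X)$ be the sum of the positive eigenvalues, with multiplicity, of the quadratic form $\cA$ restricted to the Euclidean space $Z^k(X)$.
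\end{definition}

\begin{lemma}\label{lem:theta}
We have $\beta_k(X)\le\theta_k(X)\le f_k(X)$. If $X$ is the full simplex on $k+2$ vertices, then $\theta_k(X)=0$.
\end{lemma}

For $v\in V$, let $X-v$ be the complex on $V\setminus\{v\}$ formed by the simplices of $X$ that avoid $v$. For $z\in C_k(X-v)$, put
\[
\pi_vz=\sum_{\sigma:\ \sigma\cup\{v\}\in X}z_\sigma\sigma .
\]

\begin{theorem}\label{thm:deletion}
For each $v\in V$, let $\{\lambda_{v,i}\}_i$ be the positive eigenvalues of $\cA$ on $Z^k(X-v)$, with orthonormal eigenvectors $\{z_{v,i}\}_i$. Then
\[
(n-k-2)\,\theta_k(X)\le\sum_{v\in V}\sum_i\lambda_{v,i}
\biggl\{1-\frac{\|\pi_vz_{v,i}\|^2}{k+2}-\frac{k+1}{(k+2)^2}\,\cA(\pi_vz_{v,i})\biggr\}.
\]
\end{theorem}

\subsection{Proofs of Lemma~\ref{lem:theta} and Theorem~\ref{thm:deletion}}
\begin{proof}[Proof of Lemma~\ref{lem:theta}]
By \eqref{eq:form}, the eigenvalues of $\cA$ on $Z^k(X)$ are at most $1$, and the eigenspace of $1$ is $Z^k(X)\cap\ker\del$. With \eqref{eq:hodge}, this gives both inequalities.

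For the full simplex on $k+2$ vertices, choose the signs of the $k$-faces so that their sum is the boundary of the top face. Any two of them share one $(k-1)$-face, with opposite signs because $\del\del=0$. Thus $(\del\sigma,\del\tau)=-1$ for $\sigma\ne\tau$. A cocycle $z$ satisfies $\sum_\sigma z_\sigma=0$, so $(k+1)\cA(z)=\sum_{\sigma\ne\tau}z_\sigma z_\tau=-\|z\|^2\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
Let $\varphi\in Z^k(X)$. Its restriction $\varphi^v$ to $X-v$ is orthogonal to $\del C_{k+1}(X-v)$, so it lies in $Z^k(X-v)$. Each adjacent pair in \eqref{eq:form} avoids exactly $n-k-2$ elements of $V$. Therefore
\[
(n-k-2)\,\cA(\varphi)=\sum_{v\in V}\cA(\varphi^v)\le\sum_{v\in V}\sum_i\lambda_{v,i}\,(\varphi,z_{v,i})^2,
\]
where the inequality discards the nonpositive eigenvalues. Now let $\{\varphi_j\}_j$ be orthonormal eigenvectors for the positive eigenvalues of $\cA$ on $Z^k(X)$. Summing over $\varphi=\varphi_j$ gives
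\begin{equation}\label{eq:count}
(n-k-2)\,\theta_k(X)\le\sum_{v\in V}\sum_i\lambda_{v,i}\sum_j(\varphi_j,z_{v,i})^2 .
\end{equation}

Fix $z=z_{v,i}$ and put $y=\pi_vz$. We subtract a boundary from $z$ before applying Bessel's inequality. Define the cone by $v*\langle v_0,\dots,v_j\rangle=\langle v,v_0,\dots,v_j\rangle$ and linearity; it preserves the norm of chains that avoid $v$. By the definition of $\pi_v$, the chain $v*y$ belongs to $C_{k+1}(X)$, and $\del(v*y)=y-v*\del y$. Thus
\[
z':=z-\frac{\del(v*y)}{k+2}=\Bigl(z-\frac y{k+2}\Bigr)+\frac{v*\del y}{k+2}
\]
has the same inner product as $z$ with every cocycle of $X$. The two summands on the right are orthogonal, since the simplices of the first avoid $v$ and those of the second contain $v$. Using $(z,y)=\|y\|^2$ and $\|\del y\|^2=(k+1)(\|y\|^2-\cA(y))$, we obtain
\begin{align*}
\sum_j(\varphi_j,z)^2=\sum_j(\varphi_j,z')^2\le\|z'\|^2
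&=1-\frac{2\|y\|^2}{k+2}+\frac{\|y\|^2+\|\del y\|^2}{(k+2)^2}\\
&=1-\frac{\|y\|^2}{k+2}-\frac{k+1}{(k+2)^2}\,\cA(y).
\end{align*}
Substitution into \eqref{eq:count} finishes the proof.
\end{proof}

\section{Estimates of expected Betti numbers}
\subsection{Statement of results}
We recall the multi-parameter model of \cite{CF,Fo}. Let $\p=(p_i)_{i\ge0}$ be a sequence in $[0,1]$. Mark each nonempty set $\rho\subset V$ independently with probability $p_{\#\rho-1}$, and let $X$ consist of the nonempty sets all of whose nonempty subsets are marked. The law of $X$ is denoted by $X(n,\p)$. For $j\ge-1$, put
\[
q_j=\prod_{i=0}^{j}p_i^{\binom{j+1}{i+1}},\qquad r_j=\prod_{i=0}^{j+1}p_i^{\binom{j+1}{i}} .
\]
Then $q_{-1}=1$, $q_{j+1}=q_jr_j$, and $\E[f_j(X)]=\binom n{j+1}q_j$. In this section $X$ has law $X(n,\p)$. We assume $n\ge k+2$, since otherwise $\beta_k(X)=0$.

The lower estimate is the usual consequence of the Morse inequality; compare \cite[Section~7]{K1} and \cite[Proposition~3.3]{HK}.

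\begin{prop}\label{prop:morse}
If $r_{k-1}>0$, then
\[
\E[\beta_k(X)]\ge\binom n{k+1}q_k\biggl\{1-\frac{k+1}{(n-k)r_{k-1}}-\frac{nr_k}{k+2}\biggr\}.
\]
\end{prop}

The upper estimate contains \eqref{eq:new}. The second entry of the minimum will serve for integration over an unbounded time interval.

\begin{theorem}\label{thm:betti}
With $\gamma=1/(2k+4)$,
\[
\E[\beta_k(X)]\le4n^{k+1}\bigl\{q_k\wedge n(1-q_{k+1})\bigr\}\,e^{-\gamma nr_k}.
\]
\end{theorem}

\begin{example}[Linial--Meshulam complex]\label{ex:LM}
Take $p_i=1$ for $i<d$, $p_d=t$, and $p_i=0$ for $i>d$. Then $q_{d-1}=1$ and $r_{d-1}=t$, so $\E[\beta_{d-1}(X)]\le4n^de^{-nt/(2d+2)}$.
\end{example}

\begin{example}[Random clique complex]\label{ex:clique}
Take $p_1=t$ and $p_i=1$ for $i\ne1$. Then $q_k=t^{k(k+1)/2}$, $r_{k-1}=t^k$, and $r_k=t^{k+1}$, so $\E[\beta_k(X)]\le4n^{k+1}t^{k(k+1)/2}\exp(-\gamma nt^{k+1})$.
\end{example}

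\subsection{Proofs of Proposition~\ref{prop:morse} and Theorem~\ref{thm:betti}}
\begin{proof}[Proof of Proposition~\ref{prop:morse}]
By rank and nullity, $\beta_k\ge f_k-f_{k-1}-f_{k+1}$. Take expectations and use
\[
\E[f_{k-1}(X)]=\frac{k+1}{(n-k)r_{k-1}}\,\E[f_k(X)],\quad
\E[f_{k+1}(X)]=\frac{(n-k-1)r_k}{k+2}\,\E[f_k(X)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Let $E_m$ be the mean of $\theta_k$ under $X(m,\p)$. In Theorem~\ref{thm:deletion}, choose the vectors $z_{v,i}$ as functions of $X-v$ alone.

Fix $v$ and condition on $X-v$. A $k$-simplex $\sigma$ of $X-v$ satisfies $\sigma\cup\{v\}\in X$ exactly when $\rho\cup\{v\}$ is marked for every $\rho\subset\sigma$, including $\rho=\emptyset$. These marks are independent of $X-v$, and the event has probability $r_k$. By symmetry, the probability $\kappa$ that it occurs for both of two adjacent simplices does not depend on the pair. Since \eqref{eq:form} involves adjacent pairs only,
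\[
\E\bigl[\|\pi_vz_{v,i}\|^2\bigm|X-v\bigr]=r_k,\qquad
\E\bigl[\cA(\pi_vz_{v,i})\bigm|X-v\bigr]=\kappa\,\cA(z_{v,i})=\kappa\lambda_{v,i}\ge0.
\]
Moreover, $\sum_i\lambda_{v,i}=\theta_k(X-v)$, and $X-v$ has law $X(n-1,\p)$. Taking expectations in Theorem~\ref{thm:deletion} therefore gives
\[
(n-k-2)\,E_n\le n\Bigl(1-\frac{r_k}{k+2}\Bigr)E_{n-1}.
\]
For $n\ge k+3$ we have $n/(n-k-2)=\binom n{k+2}/\binom{n-1}{k+2}$. Hence, by iteration and Lemma~\ref{lem:theta},
\begin{equation}\label{eq:iterate}
\E[\beta_k(X)]\le E_n\le\frac{\binom n{k+2}}{\binom m{k+2}}\,E_m\,e^{-2\gamma(n-m)r_k}\qquad(k+2\le m\le n).
\end{equation}

We use two values of $m$. Both satisfy $n-m\ge(n-k-2)/2$, so the exponential factor is at most $e^{1/2}e^{-\gamma nr_k}\le2e^{-\gamma nr_k}$. First let $m=k+1+\lceil(n-k-1)/2\rceil$. Since $E_m\le\binom m{k+1}q_k$ by Lemma~\ref{lem:theta}, the factor preceding the exponential in \eqref{eq:iterate} is at most
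\[
\frac{n-k-1}{m-k-1}\binom n{k+1}q_k\le2n^{k+1}q_k .
\]
Next let $m=k+2$. The random complex on $k+2$ vertices is the full simplex with probability $q_{k+1}$, so Lemma~\ref{lem:theta} gives $E_{k+2}\le(k+2)(1-q_{k+1})$. The factor preceding the exponential is now at most $n^{k+2}(1-q_{k+1})$. The two bounds together prove the theorem.
\end{proof}

\begin{rem}
By Markov's inequality, Theorem~\ref{thm:betti} shows that $\beta_k(X)=0$ with probability tending to one when $nr_k\ge C\log n$ and $C>(k+1)/\gamma$. It does not give the sharper constants of \cite{K2} and \cite[Proposition~3.4]{HK} in this vanishing statement. They play no role for lifetime sums.
\end{rem}

\section{Estimates of lifetime sums}
\subsection{Persistent homology}
Let $\cX=\{X(t)\}_{t\ge0}$ be an increasing, right-continuous family of subcomplexes of a finite complex. By the structure theorem of persistent homology \cite{ZC,HS}, there is a unique finite multiset of intervals $[b_i,d_i)$, with $0\le b_i<d_i\le\infty$, such that for $s\le t$ the rank of $H_k(X(s))\to H_k(X(t))$ is the number of intervals containing both $s$ and $t$. Here homology is reduced and has real coefficients. In particular, exactly $\beta_k(X(t))$ of the intervals contain $t$. The lifetime sum up to time $T\in(0,\infty]$ is therefore
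\begin{equation}\label{eq:lifetime}
(L_k(\cX))_T:=\sum_i\bigl((d_i\wedge T)-(b_i\wedge T)\bigr)=\int_0^T\beta_k(X(t))\,dt,
\end{equation}
and $L_k(\cX):=(L_k(\cX))_\infty$. This is the lifetime formula of \cite{HS}.

\subsection{Lifetime sums of multi-parameter processes}
Let $p_0(\cdot),p_1(\cdot),\dots$ be distribution functions of nonnegative random variables, not depending on $n$. Give each nonempty $\rho\subset V$ an independent weight with distribution function $p_{\#\rho-1}$, and regard $\rho$ as marked at time $t$ if its weight is at most $t$. This defines a filtration $\cX_n=\{X_n(t)\}_{t\ge0}$ in which $X_n(t)$ has law $X(n,\p(t))$. The corresponding $q_j(t)$ and $r_j(t)$ are nondecreasing in $t$. The processes $\cK_n^{(d)}=\{K_n^{(d)}(t)\}$ and $\cC_n$ arise from the parameters of Examples~\ref{ex:LM} and~\ref{ex:clique} for $t<1$, with all $p_i(t)=1$ for $t\ge1$.

For $0\le u<1$, let $\check r_j(u)=\inf\{t\ge0\mid r_j(t)>u\}$, which is the right endpoint of the interval $\{t\ge0\mid r_j(t)\le u\}$ when the latter is nonempty. The functions $\Phi_k$ and $\Psi_k$ of \cite{HK} can thus be written as
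\[
\Phi_k(u)=\int_{\{r_k\le u\}}q_k(t)\,dt,\qquad
\Psi_k(u)=\int_{\{r_{k-1}\le u\}}q_k(t)\,dt .
\]
We also put $M_T=\int_0^T(1-q_{k+1}(t))\,dt$. Since
\[
M_T\le T\qquad\text{and}\qquad M_\infty=\int_0^\infty t\,dq_{k+1}(t),
\]
the next theorem contains every assertion of \cite[Theorem~4.3]{HK}.

\begin{theorem}\label{thm:upper}
Let $m\in\N$. In each of the following cases there is a constant $C$ such that the stated bound holds for all large $n$, uniformly in $T\in(0,\infty]$.
\begin{enumerate}
\item Suppose that, for some $A\in(0,1]$ and $u_0\in(0,1)$, we have $\Phi_k(u_0)>0$ and $\Phi_k(u/2)\ge A\Phi_k(u)$ whenever $0<u\le u_0$. Then
\[
\E[(L_k(\cX_n))_T]\le Cn^{k+1}\Phi_k(1/n)(1+M_Tn^{-m}).
\]
\item Suppose that $\Phi_k(u)=O(u^l)$ as $u\to0$ for every $l\in\N$. Then
\[
\E[(L_k(\cX_n))_T]\le C(1+M_T)n^{-m}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.4]{HK}}]\label{thm:lower}
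Assume that $\Phi_k(Du)\ge B\Psi_k(u)$ for all small $u>0$, where $B>1$ and $0\le D<(k+2)/(4k+4)$. Then there is $c>0$ such that, for each $T\in(\check r_k(0),\infty]$ and all large $n$,
\[
\E[(L_k(\cX_n))_T]\ge cn^{k+1}\Phi_k(1/n).
\]
\end{theorem}

\begin{cor}\label{cor:power}
Assume that $\Phi_k(u)\asymp u^a$ and $\Psi_k(u)=o(u^a)$ as $u\to0$, where $0\le a<\infty$. If $T\in(\check r_k(0),\infty]$ and $M_T<\infty$, then $\E[(L_k(\cX_n))_T]\asymp n^{k+1-a}$.
\end{cor}

Indeed, Theorem~\ref{thm:upper}\,(1) applies under these assumptions, and so does Theorem~\ref{thm:lower} with $B=2$ and $D=1/4$.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Put $w=k(k+1)/2+1$. By Example~\ref{ex:clique}, $\Phi_k(u)=u^{w/(k+1)}/w$. Also, $\Psi_k(u)=u^{w/k}/w$ for $k\ge1$, and $\Psi_0=0$. As $M_\infty\le1$, Corollary~\ref{cor:power} applies with $T=\infty$ and $a=k/2+1/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
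Insert Theorem~\ref{thm:betti} into \eqref{eq:lifetime}, using the first entry of the minimum where $r_k(t)\le n^{-1/2}$ and the second elsewhere:
\begin{equation}\label{eq:split}
\E[(L_k(\cX_n))_T]\le4n^{k+1}\int_{\{r_k\le n^{-1/2}\}}q_k(t)e^{-\gamma nr_k(t)}\,dt+4n^{k+2}M_Te^{-\gamma\sqrt n}.
\end{equation}
The integral is at most $\Phi_k(n^{-1/2})$, which proves (2).

For (1), let $n$ be so large that $2n^{-1/2}\le u_0$. Cover the domain of integration by $\{r_k\le1/n\}$ and the sets $\{2^{j-1}/n<r_k\le2^j/n\}$ with $j\ge1$ and $2^j/n\le u_0$. For these $j$ we have $\Phi_k(2^j/n)\le A^{-j}\Phi_k(1/n)$. The integral is thus at most
\[
\Phi_k(1/n)\Bigl(1+\sum_{j\ge1}A^{-j}\exp(-\gamma2^{j-1})\Bigr),
\]
and the series converges. Furthermore, $\Phi_k(1/n)\ge A^{\lceil\log_2n\rceil}\Phi_k(u_0)$, which is bounded below by a positive multiple of a fixed power of $n$. Hence the last term of \eqref{eq:split} is at most $Cn^{k+1}\Phi_k(1/n)M_Tn^{-m}$.
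\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\Phi_k$ is nondecreasing, we may assume $D>0$. Put $x=(k+2)/2$ and
\[
J_n=\{t\ge0\mid r_k(t)\le x/n,\ r_{k-1}(t)>x/(Dn)\}.
\]
If $T$ is finite, then $r_k(T)>0$; so in every case $J_n\subset[0,T]$ for large $n$. On $J_n$, the expression in braces in Proposition~\ref{prop:morse} is at least
\[
\frac12-\frac n{n-k}\cdot\frac{2(k+1)D}{k+2},
\]
which has a positive limit. Finally, for large $n$,
\[
\int_{J_n}q_k(t)\,dt\ge\Phi_k(x/n)-\Psi_k(x/(Dn))\ge(1-B^{-1})\Phi_k(x/n)\ge(1-B^{-1})\Phi_k(1/n).
\]
Integrating Proposition~\ref{prop:morse} over $J_n$ gives the claim.
\end{proof}

\subsection{Limiting constants}
For $d\ge2$, let $t_d^*$ be the unique solution in $(0,1)$ of $(d+1)(1-t)+(1+dt)\log t=0$, and put $c_d^*=-(\log t_d^*)/(1-t_d^*)^d$. Put $c_1^*=1$. For $c>c_d^*$, let $t_c$ be the smallest positive solution of $t=e^{-c(1-t)^d}$, and set
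\[
g_d(c)=ct_c(1-t_c)^d+\frac c{d+1}(1-t_c)^{d+1}-(1-t_c).
\]
Set $g_d(c)=0$ for $0\le c\le c_d^*$. The following result is due to Linial and Peled for $d\ge2$. For $d=1$, it is equivalent to the law of large numbers of Erd\H{o}s and R\'enyi for the number of components.

\begin{theorem}[\cite{LP,ER}]\label{thm:LP}
For each $c>0$ with $c\ne c_d^*$, the ratio $\beta_d(K_n^{(d)}(c/n))/\binom nd$ converges to $g_d(c)$ in probability.
\end{theorem}

A complex of dimension at most $d$ with complete $(d-1)$-skeleton satisfies $\beta_{d-1}=\binom{n-1}d-f_d+\beta_d$. The variable $f_d(K_n^{(d)}(c/n))$ is binomial with parameters $\binom n{d+1}$ and $c/n$. So Theorem~\ref{thm:LP} and Chebyshev's inequality give, for the same values of $c$,
\begin{equation}\label{eq:pointwise}
Y_n(c):=\frac{\beta_{d-1}(K_n^{(d)}(c/n))}{n^d}\longrightarrow\frac{h_d(c)}{d!}\quad\text{in probability},
\end{equation}
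where $h_d(c)=1-c/(d+1)+g_d(c)$. For $\alpha>0$, define
\begin{equation}\label{eq:I}
I_{d-1}^{(\alpha)}=\frac\alpha{d!}\int_0^\infty h_d(c)\,c^{\alpha-1}\,dc,\qquad I_{d-1}=I_{d-1}^{(1)}.
\end{equation}
Let $L_{d-1}^{(\alpha)}(\cK_n^{(d)})=\sum_i(d_i-b_i)^\alpha$, the sum being over the intervals in degree $d-1$. Theorem~\ref{thm:LM} is the case $\alpha=1$ of the following statement.

\begin{theorem}[{\cite[Theorem~4.11]{HK}}]\label{thm:LM2}
For all $d\ge1$ and $\alpha>0$, the constant $I_{d-1}^{(\alpha)}$ is finite, and $L_{d-1}^{(\alpha)}(\cK_n^{(d)})/n^{d-\alpha}$ converges to it in $L^r$ for every $r\in[1,\infty)$.
\end{theorem}

\begin{proof}
Every $(d-1)$-cycle is present at time $0$, so all $b_i$ vanish. Writing $d_i^\alpha=\alpha\int_0^{d_i}t^{\alpha-1}\,dt$ and substituting $t=c/n$, we find
\[
\frac{L_{d-1}^{(\alpha)}(\cK_n^{(d)})}{n^{d-\alpha}}=\alpha\int_0^\infty Y_n(c)\,c^{\alpha-1}\,dc .
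\]
We have $0\le Y_n\le1$, and $Y_n(c)=0$ for $c\ge n$. Hence \eqref{eq:pointwise} also holds in $L^r$, and Example~\ref{ex:LM} gives
\[
\|Y_n(c)\|_{L^r}\le\E[Y_n(c)]^{1/r}\le4\exp\Bigl(-\frac c{(2d+2)r}\Bigr)\qquad(c>0,\ n>d).
\]
The limit $h_d(c)/d!$ is nonnegative and obeys the same bound for $c\ne c_d^*$, so $I_{d-1}^{(\alpha)}$ is finite. By Minkowski's integral inequality,
\[
\biggl\|\frac{L_{d-1}^{(\alpha)}(\cK_n^{(d)})}{n^{d-\alpha}}-I_{d-1}^{(\alpha)}\biggr\|_{L^r}
\le\alpha\int_0^\infty\Bigl\|Y_n(c)-\frac{h_d(c)}{d!}\Bigr\|_{L^r}c^{\alpha-1}\,dc ,
\]
and the right-hand side tends to $0$ by dominated convergence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} W.~Ballmann and J.~\'Swi\c{a}tkowski, On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes, Geom. Funct. Anal. \textbf{7} (1997), 615--645.
\bibitem{CF} A.~Costa and M.~Farber, Random simplicial complexes, in: Configuration Spaces, Springer INdAM Ser. \textbf{14}, Springer, 2016, 129--153.
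\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, On the evolution of random graphs, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 17--61.
\bibitem{Fo} C.~F.~Fowler, Homology of multi-parameter random simplicial complexes, Discrete Comput. Geom. \textbf{62} (2019), 87--127.
\bibitem{F} A.~M.~Frieze, On the value of a random minimum spanning tree problem, Discrete Appl. Math. \textbf{10} (1985), 47--56.
\bibitem{G} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, Ann. of Math. (2) \textbf{97} (1973), 375--423.
\bibitem{HK} M.~Hino and S.~Kanazawa, Asymptotic behavior of lifetime sums for random simplicial complex processes, J. Math. Soc. Japan \textbf{71} (2019), 765--804; arXiv:1802.00548 (whose numbering is used here).
\bibitem{HK2} M.~Hino and S.~Kanazawa, Limit theorems for persistent homology of multiparameter complex processes, preprint, arXiv:2610.12197.
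\bibitem{HS} Y.~Hiraoka and T.~Shirai, Minimum spanning acycle and lifetime of persistent homology in the Linial--Meshulam process, Random Structures Algorithms \textbf{51} (2017), 315--340.
\bibitem{HKP1} C.~Hoffman, M.~Kahle, and E.~Paquette, The threshold for integer homology in random $d$-complexes, Discrete Comput. Geom. \textbf{57} (2017), 810--823.
\bibitem{HKP2} C.~Hoffman, M.~Kahle, and E.~Paquette, Spectral gaps of random graphs and applications, Int. Math. Res. Not. IMRN (2021), 8353--8404.
\bibitem{K1} M.~Kahle, Topology of random clique complexes, Discrete Math. \textbf{309} (2009), 1658--1671.
\bibitem{K2} M.~Kahle, Sharp vanishing thresholds for cohomology of random flag complexes, Ann. of Math. (2) \textbf{179} (2014), 1085--1107.
\bibitem{Ka} S.~Kanazawa, Law of large numbers for Betti numbers of homogeneous and spatially independent random simplicial complexes, Random Structures Algorithms \textbf{60} (2022), 68--105.
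\bibitem{L} A.~Lew, An eigenvalue interlacing approach to Garland's method, preprint, arXiv:2508.17279.
\bibitem{LM} N.~Linial and R.~Meshulam, Homological connectivity of random 2-complexes, Combinatorica \textbf{26} (2006), 475--487.
\bibitem{LP} N.~Linial and Y.~Peled, On the phase transition in random simplicial complexes, Ann. of Math. (2) \textbf{184} (2016), 745--773.
\bibitem{MW} R.~Meshulam and N.~Wallach, Homological connectivity of random $k$-dimensional complexes, Random Structures Algorithms \textbf{34} (2009), 408--417.
\bibitem{SV} T.~Strohmer and R.~Vershynin, A randomized Kaczmarz algorithm with exponential convergence, J. Fourier Anal. Appl. \textbf{15} (2009), 262--278.
\bibitem{ZC} A.~Zomorodian and G.~Carlsson, Computing persistent homology, Discrete Comput. Geom. \textbf{33} (2005), 249--274.
\end{thebibliography}

\end{document}
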